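\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Sharp thresholds for homogenization of weakly reinforced urns on countable hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study countable systems of P\'olya urns which share colours, with reinforcement exponent $\alpha<1$. The homogenization conjecture of Couzini\'e and Hirsch, recently proved, says that when each colour lies in two urns the growth rates of the colours converge to a unique equilibrium. We show that for general systems there is instead a phase transition, and we locate it. If the system grows exponentially at rate at most $g$, homogenization holds for $\alpha\le (g+1)^2/(2g^2+2)$, and so for all $\alpha<1$ under subexponential growth. If urns have at most $k$ colours, it holds for $\alpha<k/(2k-2)$; this settles the weakly reinforced graph-based urn of Bena\"{\i}m, Benjamini, Chen and Lima on every graph of bounded degree. Both bounds are optimal, the first for each integer $g\ge2$. Beyond them we find systems with uncountably many equilibria, and initial weights for which the growth rates almost surely do not exist. With three colours in each urn and three urns for each colour, the critical exponent is $9/10$.
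\end{abstract}

\section{Introduction and definitions}

In a non-linear P\'olya urn, a colour is chosen with probability proportional to a power $\alpha$ of its weight, and the weight of the chosen colour goes up by one. If $\alpha<1$ the urn forgets its initial composition, and all colours end up growing at the same rate. We refer to Pemantle \cite{pemantle} for background.

This paper asks whether the initial state is still forgotten when infinitely many urns are coupled by having colours in common. For finitely many colours such systems are the WARM processes of van der Hofstad, Holmes, Kuznetsov and Ruszel \cite{HHKR}. They also appear as urns on hypergraphs in Bena\"{\i}m, Benjamini, Chen and Lima \cite{BBCL} and Alves, Barros and Lima \cite{ABL}.

Here is the model. A \emph{system} consists of a countable set $\cC$ of colours and a countable set $\cI$ of urns. Each urn $i$ has a rate $\lambda_i>0$ and a finite non-empty set of colours; we write $c\in i$ if $c$ is one of them. Each colour lies in a finite, non-zero number of urns, and we put $\Lambda_c=\sum_{i\ni c}\lambda_i$. The \emph{incidence graph} has vertex set $\cC\cup\cI$ and an edge between $c$ and $i$ when $c\in i$. We assume that it is connected, and write $|v|$ for the distance of a vertex $v$ from a fixed colour.

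Fix $\alpha\in(0,1)$. The colours start with arbitrary deterministic weights $N_c(0)\in(0,\infty)$. Urn $i$ has a Poisson clock of rate $\lambda_i$. When it rings, a colour $c\in i$ is chosen with probability proportional to $N_c^\alpha$, and $N_c$ increases by one. Thus $N_c(t)-N_c(0)$ is a counting process with intensity $\Phi_c(N(t-))$, where
\begin{equation}\label{eq:Phi}
\Phi_c(x)=\sum_{i\ni c}\frac{\lambda_i x_c^\alpha}{Z_i(x)},\qquad Z_i(x)=\sum_{b\in i}x_b^\alpha .
\end{equation}
If the rates and the degrees of the incidence graph are bounded, the process can be built directly from the clocks, as in \cite{HHK} and Section \ref{sec:nonconv} below. Otherwise our results apply to any process with these intensities.

\begin{definition}
An \emph{equilibrium} is a vector $\mu\in(0,\infty)^{\cC}$ with $\Phi(\mu)=\mu$. The system \emph{homogenizes} if it has exactly one equilibrium $\mu$ and, for all initial weights, almost surely $N_c(t)/t\to\mu_c$ for every $c\in\cC$.
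\end{definition}

A graph gives a system in two ways. In the first, the colours are the edges and the urns are the vertices, so each colour lies in two urns. Couzini\'e and Hirsch \cite{CH} conjectured that this system homogenizes for all $\alpha<1$ on every graph of bounded degree. With unit rates and initial weights, they proved this for $\alpha<1/2$, slightly beyond $1/2$ on regular graphs, and for all $\alpha<1$ on $\Z$. Qin \cite{Qin} has proved the conjecture, for arbitrary bounded rates and arbitrary initial weights, and reports an independent proof by Angel, Hermon and Yao.

In the second, the colours are the vertices and the urns are the edges, so each urn has two colours. This is the model of \cite{BBCL}, where convergence for $\alpha<1$ is proved on finite graphs by means of a concave Lyapunov function. According to \cite[Section 1.2]{Qin}, Angel, Hermon and Yao prove convergence on infinite trees. This leaves open other infinite graphs, and infinite systems which do not come from a graph at all.

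Our first result applies to every system. We measure growth by
\[
V(n)=\sum_{c:\,|c|\le n}\Lambda_c .
\]

\begin{thm}\label{thm:growth}
Let $g>1$ and suppose that $V(n)=O(g^n)$. Then the system homogenizes whenever
\[
\alpha\le\frac{(g+1)^2}{2(g^2+1)} .
\]
In particular, if $V$ grows subexponentially, it homogenizes for all $\alpha<1$.
\end{thm}

The second result makes no assumption on growth, and restricts the size of the urns instead.

\begin{thm}\label{thm:size}
Let $k\ge2$. Suppose that each urn has at most $k$ colours and that $\sup_c\Lambda_c<\infty$. Then the system homogenizes whenever
\[
\alpha<\frac{k}{2k-2}.
\]
In particular, the model of \cite{BBCL} with bounded rates homogenizes on every graph of bounded degree for all $\alpha<1$.
\end{thm}

The restrictions on $\alpha$ are necessary. For $k,m\ge3$, call a system a \emph{$(k,m)$-system} if its rates are bounded, each urn has at most $k$ colours, and each colour lies in at most $m$ urns. Let $\mathbb T_{k,m}$ be the system with unit rates whose incidence graph is the tree in which urns have degree $k$ and colours have degree $m$. Put
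\[
\alpha_{k,m}=\frac{km}{km+(k-2)(m-2)} .
\]

\begin{thm}\label{thm:tree}
Let $k,m\ge3$.
\begin{enumerate}
\item \emph{Unique equilibrium.} If $\alpha\le\alpha_{k,m}$, every $(k,m)$-system has exactly one equilibrium.
\item \emph{Many equilibria and non-convergence.} If $\alpha_{k,m}<\alpha<1$, then $\mathbb T_{k,m}$ has uncountably many equilibria. Moreover there are initial weights for which, almost surely, $N_c(t)/t$ fails to converge for every colour $c$.
\end{enumerate}
\end{thm}

As $m\to\infty$, $\alpha_{k,m}$ decreases to $k/(2k-2)$, so the constant in Theorem \ref{thm:size} is optimal. A $(d,d)$-system has $V(n)=O((d-1)^n)$, and the bound in Theorem \ref{thm:growth} with $g=d-1$ equals $\alpha_{d,d}$. So that theorem is optimal for every integer $g\ge2$, and we obtain the following phase transition.

\begin{cor}\label{cor:main}
Let $d\ge3$ and $\alpha\in(0,1)$. Every $(d,d)$-system homogenizes if and only if
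\[
\alpha\le\frac{d^2}{d^2+(d-2)^2}.
\]
The same condition is necessary and sufficient for $\mathbb T_{d,d}$ to homogenize.
\end{cor}

Section \ref{sec:sa} reduces homogenization to a statement about a differential equation. Theorems \ref{thm:growth} and \ref{thm:size} are proved in Section \ref{sec:hom}, and Theorem \ref{thm:tree} in Section \ref{sec:tree}. Section \ref{sec:ex} contains examples and two questions which we do not answer.

\section{Stochastic approximation approach}\label{sec:sa}

We use the differential equation method described by Bena\"{\i}m \cite{benaim}. Lemmas \ref{lem:exist}--\ref{lem:S} adapt arguments of \cite{CH} and \cite{Qin} to general systems, and we include their short proofs. Throughout,
\[
\gamma=1-\alpha,\qquad \kappa=\alpha/\gamma .
\]
Define $\ell_c\in(0,\Lambda_c]$ by $\ell_c^\gamma=\sum_{i\ni c}\lambda_i/Z_i(\Lambda)$, and let $\cK=\prod_c[\ell_c,\Lambda_c]$, with the product topology.

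\begin{lem}\label{lem:exist}
There is an equilibrium, and every equilibrium lies in $\cK$.
\end{lem}

\begin{proof}
We always have $\Phi_c(x)\le\Lambda_c$, and if $x\le\Lambda$ then $\Phi_c(x)\ge x_c^\alpha\ell_c^\gamma$. This gives the second claim. It also shows that the continuous map $\Phi$ sends the compact convex set $\cK$ into itself, so the Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\begin{definition}
A \emph{complete solution} is a map $x:\R\to\cK$, with continuously differentiable coordinates, such that
\begin{equation}\label{eq:ode}
\dot x_c=\Phi_c(x)-x_c\qquad\text{for all }c\in\cC .
\end{equation}
\end{definition}

\begin{lem}\label{lem:sa}
If there is only one complete solution, the system homogenizes.
\end{lem}

\begin{proof}
Equilibria are constant complete solutions, so there is exactly one equilibrium $\mu$. Write
\begin{equation}\label{eq:mart}
N_c(t)=N_c(0)+\int_0^t\Phi_c(N(r))\,dr+M_c(t).
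\end{equation}
The martingale $M_c$ has predictable quadratic variation at most $\Lambda_ct$. Hence almost surely $M_c(t)=o(t)$ and $\limsup N_c(t)/t\le\Lambda_c$.

For a lower bound, put
\[
W_c(t)=\int_0^tN_c(r-)^{-\alpha}\,dN_c(r),\qquad A_c(t)=\int_0^t\sum_{i\ni c}\frac{\lambda_i}{Z_i(N(r))}\,dr .
\]
Then $W_c-A_c$ is a martingale, and
\begin{equation}\label{eq:WA}
\langle W_c-A_c\rangle\le N_c(0)^{-\alpha}A_c,\qquad W_c(t)\le N_c(0)^{-\alpha}+N_c(t)^\gamma/\gamma .
\end{equation}
The upper bounds on the weights give $A_c(t)\ge(1+o(1))\ell_c^\gamma t^\gamma/\gamma$. By the strong law for martingales $W_c/A_c\to1$, and so $\liminf N_c(t)/t\ge\ell_c$ almost surely.

Work on the event that these statements hold for all $c$. Let $t_n\to\infty$ and set $x^n(\tau)=N(t_ne^\tau)/(t_ne^\tau)$. Since $\Phi$ is homogeneous of degree zero, \eqref{eq:mart} gives
\[
e^\tau x^n_c(\tau)=x^n_c(0)+\int_0^\tau e^r\Phi_c(x^n(r))\,dr+o(1),
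\]
locally uniformly in $\tau\in\R$. By the Arzel\`a--Ascoli theorem and a diagonal argument, each coordinate converges locally uniformly along a subsequence. The limit takes values in $\cK$ and satisfies the same equation without the error. It is therefore a complete solution, and so equals $\mu$. Taking $\tau=0$ shows that $N_c(t)/t\to\mu_c$.
\end{proof}

For a solution $x$ of \eqref{eq:ode} we use the variables
\[
z_c=x_c^\alpha,\qquad y_c=x_c^\gamma,\qquad s_i=\lambda_i/Z_i(x),\qquad S_c=\sum_{i\ni c}s_i .
\]
Then $z_c=y_c^\kappa$, and the equation becomes
\begin{equation}\label{eq:y}
\dot y_c=\gamma(S_c-y_c).
\end{equation}

\begin{lem}\label{lem:S}
A complete solution satisfies $S_c\le y_c/\gamma$ at all times.
\end{lem}

\begin{proof}
Each $e^tx_b(t)$ is increasing, so $S_c(t-r)\ge e^{-\alpha r}S_c(t)$ for $r\ge0$. As $y_c$ is bounded, \eqref{eq:y} gives $y_c(t)=\gamma\int_0^\infty e^{-\gamma r}S_c(t-r)\,dr\ge\gamma S_c(t)$.
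\end{proof}

We will compare a complete solution $x$ with an equilibrium $\mu$. Quantities belonging to $\mu$ carry a star, so that $S_c^*=y_c^*$. A hat denotes the sum of the two values: $\hat z_c=z_c+z_c^*$, $\hat y_c=y_c+y_c^*$ and $\hat s_i=s_i+s_i^*$. Define the relative differences
\[
\delta_c=\frac{z_c-z_c^*}{\hat z_c},\qquad \eta_c=\frac{y_c-y_c^*}{\hat y_c},\qquad \varepsilon_i=\frac{s_i-s_i^*}{\hat s_i},
\]
all of which lie in $(-1,1)$. Since $\varepsilon_i=(Z_i^*-Z_i)/(Z_i^*+Z_i)$, every urn satisfies
\begin{equation}\label{eq:urn}
\sum_{c\in i}\hat z_c(\delta_c+\varepsilon_i)=0 .
\end{equation}
By \eqref{eq:y}, every colour satisfies
\begin{equation}\label{eq:colour}
\sum_{i\ni c}\hat s_i\varepsilon_i=\hat y_c\eta_c+\dot y_c/\gamma,\qquad \sum_{i\ni c}\hat s_i=\hat y_c+\dot y_c/\gamma .
\end{equation}
These identities are exact. The remaining non-linearity is the relation between $\delta_c$ and $\eta_c$, and it has a favourable sign.

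\begin{lem}\label{lem:tanh}
Let $K>1$ and suppose that $\kappa\le K$. The numbers $\delta_c$ and $\eta_c$ have the same sign, and there is $\rho=\rho(K)>0$ such that
\[
\frac{|\delta_c|}{K}+\rho|\delta_c|^3\le|\eta_c|\le\max(1,1/\kappa)\,|\delta_c| .
\]
\end{lem}

\begin{proof}
Both numbers have the sign of $x_c-\mu_c$. With $r=\frac\alpha2|\log(x_c/\mu_c)|$ we have $|\delta_c|=\tanh r$ and $|\eta_c|=\tanh(r/\kappa)$. The upper bound follows because $\tanh$ is increasing and concave on $[0,\infty)$.

For the lower bound, note that $|\eta_c|\ge\tanh(r/K)$. The function
\[
\frac{\tanh(r/K)-K^{-1}\tanh r}{\tanh^3r}
\]
is continuous on $(0,\infty)$, and positive by strict concavity. Its limits at $0$ and $\infty$ are $(K^{-1}-K^{-3})/3$ and $1-K^{-1}$. So it has a positive infimum $\rho$.
\end{proof}

\section{Proofs for the homogenizing phase}\label{sec:hom}

\subsection{Systems of bounded growth}

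Here we prove Theorem \ref{thm:growth}. The Lyapunov functions used for finite systems are infinite sums in our setting. We localize with an exponential weight, in the spirit of Combes and Thomas \cite{CT}. To reach the optimal constant we use an energy which behaves like a $p$th power of $\delta_c$, for a particular $p>2$. Set
\[
\theta=\frac{g-1}{g+1},\qquad a=\frac{1+\theta^2}{1-\theta^2},\qquad p=a+1,\qquad \psi(u)=\sgn(u)|u|^a .
\]
The hypothesis on $\alpha$ says exactly that $\kappa\le\theta^{-2}$. The choice of $a$ is explained by the next lemma.

\begin{lem}\label{lem:edge}
Let $A,B>0$ with $1/g\le A/B\le g$. Then for all $u,v\in\R$,
\begin{equation}\label{eq:edge}
A\,\psi(u)(v-\theta u)\le B\,\psi(v)(u+\theta v).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $uv\ge0$. Changing both signs, we may take $u,v\ge0$. The right side is then non-negative, so we may assume that $v>\theta u>0$, and by homogeneity that $u=1$. It is enough to show that
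\[
f(v):=a\log v+\log(1+\theta v)-\log(v-\theta)\ge\log g\qquad\text{for }v>\theta .
\]
Now
\[
vf'(v)=a-\frac1{1+\theta v}-\frac{\theta}{v-\theta}
\]
is increasing in $v$, and it vanishes at $v=1$ by the choice of $a$. So the minimum of $f$ is $f(1)=\log\frac{1+\theta}{1-\theta}=\log g$.

If $uv<0$, then \eqref{eq:edge} reads $B|v|^a(|u|-\theta|v|)\le A|u|^a(|v|+\theta|u|)$. This is the case already proved, with $(A,B,u,v)$ replaced by $(B,A,|v|,|u|)$.
\end{proof}

Let $x$ be a complete solution and $\mu$ an equilibrium. Put $u_c=\theta\delta_c$ and $w_c=\hat z_c\hat y_c$, and note that $w_c\le4\Lambda_c$. For $q\ge0$ and $R\ge2$, let
\[
E_q(R)=\int_{-R}^{R}\ \sum_{|c|\le R}g^{-|c|}\,w_c(t)\,|u_c(t)|^q\,dt .
\]
Below, $C$ denotes constants which do not depend on $R$, $c$ or $t$.

\begin{prop}\label{prop:energy}
If $\kappa\le\theta^{-2}$, then $E_{p+2}(R)\le CR^{-1}E_p(3R)$ for all $R\ge2$.
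\end{prop}

\begin{proof}
For $c\in i$ define
\[
P_{ci}=\psi(u_c)(\varepsilon_i-\theta u_c),\qquad Q_{ci}=\psi(\varepsilon_i)(u_c+\theta\varepsilon_i).
\]
Multiplying \eqref{eq:urn} by $\theta\hat s_i\psi(\varepsilon_i)$ gives
\begin{equation}\label{eq:Q}
\sum_{c\in i}\hat s_i\hat z_cQ_{ci}=0 .
\end{equation}
From \eqref{eq:colour},
\begin{equation}\label{eq:P0}
\sum_{i\ni c}\hat s_i\hat z_cP_{ci}=w_c\psi(u_c)(\eta_c-\theta u_c)+\gamma^{-1}\hat z_c\psi(u_c)(1-\theta u_c)\,\dot y_c .
\end{equation}
Since $\theta u_c=\theta^2\delta_c$, Lemma \ref{lem:tanh} with $K=\theta^{-2}$ shows that the first term on the right is at least $\rho w_c|u_c|^{p+2}$.

The quantities $\hat z_c$ and $u_c$ are functions of $y_c$ alone. So the second term in \eqref{eq:P0} is the time derivative of
\[
H_c=\gamma^{-1}\int_{y_c^*}^{y_c}\hat z_c(y)\,\psi(u_c(y))\,(1-\theta u_c(y))\,dy .
\]
On the range of integration $\hat z_c(y)\le2\hat z_c$ and $|u_c(y)|\le|u_c|$. The length of that range is $\hat y_c|\eta_c|$, which is at most $C\hat y_c|u_c|$ by Lemma \ref{lem:tanh}. We have shown that
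\begin{equation}\label{eq:P}
\rho w_c|u_c|^{p+2}+\dot H_c\le\sum_{i\ni c}\hat s_i\hat z_cP_{ci},\qquad |H_c|\le Cw_c|u_c|^p .
\end{equation}

Let $\zeta(r)=\min\{1,(2-r)^+\}$, and for each vertex $v$ of the incidence graph let $\chi_v(t)=\zeta(|v|/R)\zeta(|t|/R)$. Multiply the first inequality in \eqref{eq:P} by $g^{-|c|}\chi_c$ and sum over $c$. Then subtract the sum over $i$ of \eqref{eq:Q} multiplied by $g^{-|i|}\chi_i$. All these sums are finite, and we obtain
\begin{multline}\label{eq:sum}
\sum_cg^{-|c|}\chi_c\bigl(\rho w_c|u_c|^{p+2}+\dot H_c\bigr)\\
\le\sum_i\sum_{c\in i}\hat s_i\hat z_c\Bigl[\chi_c\bigl(g^{-|c|}P_{ci}-g^{-|i|}Q_{ci}\bigr)+(\chi_c-\chi_i)g^{-|i|}Q_{ci}\Bigr].
\end{multline}
As $|c|-|i|=\pm1$, the first term in the square bracket is non-positive by Lemma \ref{lem:edge}.

In the second term $|\chi_c-\chi_i|\le1/R$, and this difference vanishes unless $|i|\le2R+1$ and $|t|\le2R$. Also $|Q_{ci}|\le|u_c|^p+2|\varepsilon_i|^p$. By \eqref{eq:urn}, $-\theta\varepsilon_i$ is the average of the $u_c$, $c\in i$, with weights $\hat z_c$. Jensen's inequality therefore gives
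\[
\sum_{c\in i}\hat z_c|Q_{ci}|\le(1+2\theta^{-p})\sum_{c\in i}\hat z_c|u_c|^p .
\]
Finally, $\sum_{i\ni c}\hat s_i=S_c+y_c^*\le\hat y_c/\gamma$ by Lemma \ref{lem:S}. So the right side of \eqref{eq:sum} is at most
\[
\frac CR\,\mathbf 1_{\{|t|\le2R\}}\sum_{|c|\le2R+2}g^{-|c|}w_c|u_c|^p .
\]
Now integrate \eqref{eq:sum} over $t\in\R$. We have $\int\chi_c\dot H_c\,dt=-\int\dot\chi_cH_c\,dt$ and $|\dot\chi_c|\le1/R$, so by \eqref{eq:P} these terms contribute at most $CR^{-1}E_p(3R)$ in absolute value. Since $\chi_c(t)=1$ when $|c|\le R$ and $|t|\le R$, the result follows.
\end{proof}

The last step is of a kind familiar from the test function method for Liouville theorems \cite{MP}.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The growth assumption gives
\[
E_0(R)\le8R\sum_{n\le R}g^{-n}V(n)=O(R^2).
\]
Write $E=E_{p+2}$. By Proposition \ref{prop:energy} and H\"older's inequality,
\[
E(R)\le\frac CR\,E(3R)^{\frac p{p+2}}E_0(3R)^{\frac2{p+2}}\le CR^{\frac{2-p}{p+2}}E(3R)^{\frac p{p+2}} .
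\]
Thus $E(R)=O(R^b)$ implies $E(R)=O(R^{b'})$, where $b'=(pb+2-p)/(p+2)$. We may start with $b=2$, because $E\le E_0$. The iterates of $b\mapsto b'$ converge to $1-p/2$, which is negative. After finitely many steps we find that $E(R)\to0$ as $R\to\infty$.

But $E$ is non-negative and non-decreasing, so $E\equiv0$. Hence $u_c(t)=0$ for all $c$ and $t$, that is $x\equiv\mu$, and Lemma \ref{lem:sa} applies. For the statement on subexponential growth, let $g\downarrow1$.
\end{proof}

\subsection{Urns of bounded size}

As in the bootstrap argument of \cite{CH}, we compare the largest and smallest possible values of each coordinate. We measure the gap between them after a change of variable, a device also used to prove decay of correlations in spin systems \cite{RSTVY}. The appropriate variable here is $z^{2/k}$.

\begin{proof}[Proof of Theorem \ref{thm:size}]
Let $\overline z_c$ and $\underline z_c$ be the supremum and infimum of $z_c(t)$ over all complete solutions and all times. These lie in $[\ell_c^\alpha,\Lambda_c^\alpha]$, and by Lemma \ref{lem:sa} it is enough to show that they are equal.

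A complete solution satisfies $x_c(t)=\int_0^\infty e^{-r}\Phi_c(x(t-r))\,dr$. Moreover $\Phi_c$ is non-decreasing in $x_c$ and non-increasing in the other coordinates. It follows that
\[
\overline z_c^{\,1/\kappa}\le\sum_{i\ni c}\frac{\lambda_i}{\overline z_c+\sum_{b\in i\setminus c}\underline z_b},\qquad
\underline z_c^{1/\kappa}\ge\sum_{i\ni c}\frac{\lambda_i}{\underline z_c+\sum_{b\in i\setminus c}\overline z_b}.
\]
So for each $c$ there is an urn $i\ni c$ with
\begin{equation}\label{eq:ratio}
\frac1\kappa\log\frac{\overline z_c}{\underline z_c}\le\log\frac{\underline z_c+\sum_{b\in i\setminus c}\overline z_b}{\overline z_c+\sum_{b\in i\setminus c}\underline z_b}.
\end{equation}

Let $\beta=2/k$. The hypothesis on $\alpha$ says that $1/\kappa>1-\beta$, so we can fix $\epsilon>0$ with $1/\kappa>1-\beta+2\epsilon$. Put $D_b=\overline z_b^{\,\beta}-\underline z_b^\beta$. Then $D=\sup_bD_b$ is finite, since $\sup_b\Lambda_b<\infty$. Suppose that $D>0$. Choose $c$ with $D\le(1+\epsilon)D_c$, and $i$ as in \eqref{eq:ratio}.

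For $\tau\in[0,1]$ define
\[
\xi_c(\tau)^\beta=\overline z_c^{\,\beta}-\tau D_c,\qquad \xi_b(\tau)^\beta=\underline z_b^\beta+\tau D_b\quad(b\in i\setminus c).
\]
With $\Xi=\sum_{b\in i}\xi_b$, the right side of \eqref{eq:ratio} is $\log(\Xi(1)/\Xi(0))$. Writing $r_b=\xi_b/\xi_c$, and summing over $b\in i\setminus c$, we have
\[
\frac{\Xi'}{\Xi}\le\Bigl(-\frac{\xi_c'}{\xi_c}\Bigr)\frac{(1+\epsilon)\sum r_b^{1-\beta}-1}{1+\sum r_b}.
\]
Now $r^{1-\beta}\le\beta+(1-\beta)r$, and $(k-1)\beta=2-\beta$. Therefore
\[
\sum r_b^{1-\beta}\le1+(1-\beta)\Bigl(1+\sum r_b\Bigr)\le2\Bigl(1+\sum r_b\Bigr),
\]
and so $\Xi'/\Xi\le(1-\beta+2\epsilon)(-\xi_c'/\xi_c)$. Integrating over $[0,1]$ and using \eqref{eq:ratio} gives
\[
\frac1\kappa\log\frac{\overline z_c}{\underline z_c}\le(1-\beta+2\epsilon)\log\frac{\overline z_c}{\underline z_c}.
\]
As $D_c>0$, this contradicts the choice of $\epsilon$. Hence $D=0$.
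\end{proof}

\section{Proofs for the phase transition}\label{sec:tree}

This section contains the proof of Theorem \ref{thm:tree}. For $j\ge3$ write $\theta_j=1-2/j$, so that $(1+\theta_j)/(1-\theta_j)=j-1$. The inequality $\alpha\le\alpha_{k,m}$ is equivalent to $\kappa\theta_k\theta_m\le1$.

\subsection{Uniqueness of the equilibrium}

We follow a discrepancy between two equilibria along a path, and show that it must grow without bound. Each step uses the following inequality.

\begin{lem}\label{lem:amgm}
Let $j\ge3$, $\theta=\theta_j$ and $e_j=(1-\theta^2)/(2\theta)$. If positive numbers satisfy $w'(u'-\theta v)\ge w(u+\theta v)/(j-1)$, then
\[
(w')^{e_j}(u')^{1+\frac1{j-2}}\ge w^{e_j}\,u^{\frac1{j-2}}\,v .
\]
\end{lem}

\begin{proof}
The weighted inequality of arithmetic and geometric means gives
\[
u+\theta v\ge(1+\theta)u^{\frac1{1+\theta}}v^{\frac\theta{1+\theta}},\qquad
u'-\theta v\le(1-\theta)(u')^{\frac1{1-\theta}}v^{-\frac\theta{1-\theta}} .
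\]
Hence $w'(u')^{1/(1-\theta)}\ge w\,u^{1/(1+\theta)}v^{1/e_j}$. Raise this to the power $e_j$, noting that $(1-\theta)/(2\theta)=1/(j-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}(i)]
Suppose that $x\ne\mu$ are equilibria, and put $u_c=\theta_k\delta_c$. Since $\dot y_c=0$, the identities \eqref{eq:urn} and \eqref{eq:colour} become
\begin{equation}\label{eq:static}
\sum_{c\in i}\hat z_c(u_c+\theta_k\varepsilon_i)=0,\qquad\sum_{i\ni c}\hat s_i(\varepsilon_i-\eta_c)=0 .
\end{equation}
We construct pairs $c_n\in i_n$ for which $u_{c_n}\varepsilon_{i_n}>0$. Choose $c_0$ with $u_{c_0}\ne0$; the second identity provides a suitable $i_0$. To lighten the notation, let $u_n,\eta_n,\hat z_n$ stand for $|u_{c_n}|,|\eta_{c_n}|,\hat z_{c_n}$, and let $\varepsilon_n,\hat s_n$ stand for $|\varepsilon_{i_n}|,\hat s_{i_n}$.

In the first identity at $i_n$, the term of $c_n$ must be cancelled by at most $k-1$ other terms. So there is $c_{n+1}\in i_n$, with $u_{c_{n+1}}$ of the opposite sign to $\varepsilon_{i_n}$, such that
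\[
\hat z_{n+1}(u_{n+1}-\theta_k\varepsilon_n)\ge\frac{\hat z_n(u_n+\theta_k\varepsilon_n)}{k-1}.
\]
In the second identity at $c_{n+1}$, the term of $i_n$ then has absolute value $\hat s_n(\varepsilon_n+\eta_{n+1})$. So there is $i_{n+1}\ni c_{n+1}$, with $\varepsilon_{i_{n+1}}$ of the same sign as $u_{c_{n+1}}$, such that
\[
\hat s_{n+1}(\varepsilon_{n+1}-\eta_{n+1})\ge\frac{\hat s_n(\varepsilon_n+\eta_{n+1})}{m-1}.
\]
Apply Lemma \ref{lem:amgm} to the first of these inequalities with $v=\varepsilon_n$, and to the second with $v=\eta_{n+1}/\theta_m$. Multiplying the results shows that
\[
\Psi_n=\hat z_n^{\,e_k}\,\hat s_n^{\,e_m}\,u_n^{\frac1{k-2}}\,\varepsilon_n^{1+\frac1{m-2}}
\qquad\text{satisfies}\qquad
\Psi_{n+1}\ge\frac{\eta_{n+1}}{\theta_mu_{n+1}}\,\Psi_n .
\]
By Lemma \ref{lem:tanh} with $K=1/(\theta_k\theta_m)$, we get $\Psi_{n+1}\ge(1+\rho u_{n+1}^2)\Psi_n$.

At an equilibrium $z_c\le\Lambda_c^\alpha$, and $s_i\le y_c\le\Lambda_c^\gamma$ for $c\in i$. So each of the four factors of $\Psi_n$ is bounded above. Since $\Psi_n\ge\Psi_0>0$, the sequence $u_n$ is bounded away from zero. But then $\Psi_n\to\infty$, which is a contradiction.
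\end{proof}

\subsection{Asymmetric equilibria on the tree}

\begin{prop}\label{prop:many}
If $\kappa\theta_k\theta_m>1$, then $\mathbb T_{k,m}$ has uncountably many equilibria. Among them are $\mu$ and $\mu'$ with $\mu_c\ne\mu'_c$ for every $c$.
\end{prop}

\begin{proof}
Fix an end of the tree, and call the neighbour of a vertex in the direction of that end its parent. Give signs to the vertices so that each urn has the same sign as its parent, and each colour has the opposite sign to its parent. We look for an equilibrium in which $s_i$, $y_c$ and $z_c$ depend only on the sign. The equations are
\begin{equation}\label{eq:pm}
y_\pm=(m-1)s_\pm+s_\mp,\qquad z_\pm=y_\pm^\kappa,\qquad s_\pm\bigl(z_\pm+(k-1)z_\mp\bigr)=1 .
\end{equation}
Take $s_\pm=h(1\pm\varepsilon)$, with $h>0$ and $\varepsilon\in(0,1)$, and define $y_\pm$ and $z_\pm$ by \eqref{eq:pm}. Then $(y_+-y_-)/(y_++y_-)=\theta_m\varepsilon$. The two products in the last equation are equal if and only if
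\begin{equation}\label{eq:fix}
\varepsilon=\theta_k\frac{z_+-z_-}{z_++z_-}=\theta_k\tanh\bigl(\kappa\artanh(\theta_m\varepsilon)\bigr).
\end{equation}
The right side has slope $\kappa\theta_k\theta_m>1$ at $\varepsilon=0$, and is less than $1$ at $\varepsilon=1$. So \eqref{eq:fix} has a root in $(0,1)$. The common value of the two products is proportional to $h^{\kappa+1}$, and we choose $h$ to make it $1$. This gives an equilibrium $\mu$ taking the two distinct values $\mu_\pm=y_\pm^{1/\gamma}$. Reversing all the signs gives $\mu'$.

Since $k\ge3$, the parent of an urn can be read off from $\mu$: it is the one colour whose value differs from the others in that urn. Two distinct ends assign different parents to the urns on the line joining them. Hence distinct ends give distinct equilibria.
\end{proof}

\subsection{Non-convergence}\label{sec:nonconv}

We construct the process on $\mathbb T_{k,m}$ from the clocks, using an independent uniform variable at each ring to choose the colour. To determine $N_c(t)$ we follow chains of rings backwards in time, starting at an urn containing $c$, with consecutive urns sharing a colour. The expected number of chains of length $n$ is at most $(kmt)^n/n!$. So $N_c(t)$ depends on the initial weights only through an almost surely finite set of colours, and this set is determined by the clocks.

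The next lemma shows that large initial weights far away can bring the process close to any chosen equilibrium for a time.

\begin{lem}\label{lem:steer}
Let $\mu$ be an equilibrium of $\mathbb T_{k,m}$, let $F,G\subset\cC$ be finite, and let $\epsilon>0$. Fix positive initial weights on $F$. Let $N^h$ be the process with these initial weights on $F$ and with $N^h_c(0)=h\mu_c$ for $c\notin F$. Then there is $T\ge1$ such that, for all sufficiently large $h\in\{2^j:j\ge1\}$,
\[
\pr\Bigl(\Bigl|\frac{N^h_c(hT)}{hT}-\mu_c\Bigr|<\epsilon\ \text{ for all }c\in G\Bigr)\ge1-\epsilon .
\]
\end{lem}

\begin{proof}
Put $n^h(t)=N^h(ht)/h$, and let $h\to\infty$ through powers of two. By Doob's inequality and the Borel--Cantelli lemma, the rescaled martingales $M^h_c(ht)/h$ from \eqref{eq:mart} almost surely tend to zero locally uniformly. So almost surely every subsequence of $(n^h)$ has a further subsequence which converges locally uniformly in each coordinate. Let $n$ be a limit point. Its coordinates are non-decreasing, $n_c(0)=\mu_c$ for $c\notin F$, and $n_c(t)\le m(1+t)$ for all $c$.

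We first show that $n_c(t)>0$ for $c\in F$ and $t>0$. It suffices to consider rational $t$. We use $W_c$ and $A_c$ from the proof of Lemma \ref{lem:sa}. By the upper bounds on the weights, there is a deterministic $\sigma=\sigma(t)>0$ such that almost surely $A_c(ht)\ge\sigma h^\gamma$ for all large $h$. Stop $W_c-A_c$ when $A_c$ reaches $\sigma h^\gamma$. By \eqref{eq:WA} and Chebyshev's inequality,
\[
\pr\bigl(A_c(ht)\ge\sigma h^\gamma,\ W_c(ht)<\sigma h^\gamma/2\bigr)=O(h^{-\gamma}),
\]
which is summable. The second part of \eqref{eq:WA} then gives $n_c(t)^\gamma\ge\gamma\sigma/2$.

It follows that $n'=\Phi(n)$ on $(0,\infty)$. In particular $(n_c^\gamma)'\ge\gamma m^\gamma k^{-1}(1+t)^{-\alpha}$. Hence, for $t\ge1$, all coordinates of $x=n(t)/(1+t)$ lie between two positive constants. As a function of $\tau=\log(1+t)$, the vector $x$ solves \eqref{eq:ode}.

Next let $f_c(t)=n_c(t)-(1+t)\mu_c$, so that $|f_c(t)|\le m(1+t)$. Suppose that $c$ is at distance more than $2$ from $F$. At all colours $b$ within distance $2$ of $c$, both $n_b(t)$ and $(1+t)\mu_b$ are at least $\inf\mu>0$, and $\Phi_c$ is Lipschitz on this range. So $|f_c(t)|\le C\int_0^t\max_b|f_b(r)|\,dr$, the maximum being over those $b$. By induction,
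\[
|f_c(t)|\le m(1+t)\frac{(Ct)^j}{j!}\qquad\text{if $c$ is at distance more than $2j$ from $F$.}
\]
Thus $\sum_c|f_c(t)|$ converges locally uniformly in $t$, with a deterministic bound.

For $t\ge1$ we may therefore define the Lyapunov function
\[
L=\sum_c\int_{y_c^*}^{y_c}(y^\kappa-z_c^*)\,dy,
\]
differentiate it term by term, and rearrange the sums. Using \eqref{eq:y} and $S_c^*=y_c^*$,
\[
\frac1\gamma\frac{dL}{d\tau}=\sum_i(s_i-s_i^*)(Z_i-Z_i^*)-\sum_c(z_c-z_c^*)(y_c-y_c^*)\le-L .
\]
Here the terms of the first sum are non-positive, and each term of the second sum is at least the corresponding term of $L$. The value of $L$ at $t=1$ has a deterministic bound, and $L$ is at least a constant times $(y_c-y_c^*)^2$ for each $c$.

Hence $n_c(t)/t\to\mu_c$ at a deterministic rate, the same for all limit points. Choose $T$ so that every limit point satisfies $|n_c(T)/T-\mu_c|\le\epsilon/2$ for $c\in G$. Then almost surely the event in the lemma holds for all large $h$, so its probability tends to $1$.
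\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}(ii)]
The first claim is Proposition \ref{prop:many}. Let $\mu$ and $\mu'$ be as in that proposition, and let $\mu^{(j)}$ be $\mu$ for even $j$ and $\mu'$ for odd $j$. Put $G_j=\{c:|c|\le j\}$. We prescribe the initial weights on an increasing sequence of finite sets $F_j$, starting with weight $1$ on $F_1=G_0$.

Given the weights on $F_j$, apply Lemma \ref{lem:steer} to $\mu^{(j)}$, $F_j$, $G_j$ and $\epsilon=2^{-j}$. This gives $h_j$ and a time $t_j\ge j$. Choose a finite set $F_{j+1}\supset F_j\cup G_j$ which, with probability at least $1-2^{-j}$, contains every colour whose initial weight can affect $(N_c(t_j))_{c\in G_j}$. Give each $c\in F_{j+1}\setminus F_j$ the initial weight $h_j\mu^{(j)}_c$.

This defines all the initial weights. With probability at least $1-2^{1-j}$, the resulting process satisfies $|N_c(t_j)/t_j-\mu_c^{(j)}|<2^{-j}$ for all $c\in G_j$. By the Borel--Cantelli lemma, almost surely both $\mu_c$ and $\mu_c'$ are limit points of $N_c(t)/t$, for every $c$.
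\end{proof}

\section{Examples and further questions}\label{sec:ex}

\subsection{The triangular lattice}

Let the colours be the vertices of the triangular lattice and the urns its faces, with unit rates. Growth is polynomial, and the constant vector $2$ is an equilibrium. By Theorem \ref{thm:growth}, $N_c(t)/t\to2$ almost surely, for all $\alpha<1$ and all initial weights. The system $\mathbb T_{3,6}$ has the same degrees and the same constant equilibrium, but it does not homogenize when $\alpha>9/11$.

\subsection{The tree with $\alpha=2/3$}

Here $\kappa=2$, and \eqref{eq:fix} reduces to $1+\theta_m^2\varepsilon^2=2\theta_k\theta_m$. By Corollary \ref{cor:main}, $\mathbb T_{d,d}$ homogenizes if and only if $d\le6$. For $d=7$ we find $\varepsilon=1/5$, which gives $z_+:z_-=16:9$ and
\[
\mu_+=\frac{32}{21},\qquad \mu_-=\frac9{14}.
\]
This can be checked directly. A colour of sign $+$ receives the share $16/70$ from six urns and $16/105$ from the seventh. A colour of sign $-$ receives $9/105$ from six urns and $9/70$ from the seventh. The constant vector $1$ is also an equilibrium.

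\subsection{Unbounded rates}

The condition $\sup_c\Lambda_c<\infty$ in Theorem \ref{thm:size} cannot be dropped, even for $k=2$. Let $\cC=\Z$, and give the urn $\{j,j+1\}$ the rate $b^{(\kappa+1)j}$, where $b>1$. Give this urn and the colour $j$ the sign $(-1)^j$, and look for an equilibrium with $s_{\{j,j+1\}}=b^js_\pm$. Up to a constant factor, the equations are \eqref{eq:pm} with $m-1$ replaced by $b$ and $k-1$ by $b^\kappa$. As in Proposition \ref{prop:many}, there is more than one equilibrium when
\[
\kappa\cdot\frac{b-1}{b+1}\cdot\frac{b^\kappa-1}{b^\kappa+1}>1 .
\]
For any $\alpha>1/2$ this holds once $b$ is large.

\subsection{Two questions}

When $k\ne m$, Theorem \ref{thm:tree} identifies $\alpha_{k,m}$ as the threshold for uniqueness of the equilibrium. However, we obtain convergence for all $(k,m)$-systems only in the smaller range given by Theorem \ref{thm:size} and by Theorem \ref{thm:growth} with $g=\sqrt{(k-1)(m-1)}$. We do not know whether convergence holds all the way up to $\alpha_{k,m}$.

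The initial weights used in Theorem \ref{thm:tree}(ii) are unbounded, as they are allowed to be in \cite{Qin} and in Theorems \ref{thm:growth} and \ref{thm:size}. We do not know whether bounded initial weights on $\mathbb T_{k,m}$ can lead to non-convergence.

\end{document}
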